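\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ka{\kappa}
\def\ve{\varepsilon}
\def\cc{\mathbb C}
\def\nn{\mathbb N}
\def\cF{\mathcal F}
\def\rP{\mathrm P}
\DeclareMathOperator{\Pl}{Pl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Kronecker and Littlewood--Richardson coefficients]
{Sharp bounds on Kronecker coefficients via Littlewood--Richardson coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a combinatorial lower bound on Kronecker coefficients in which one
partition has a bounded number of rows. For tensor squares the bound is
exponentially sharp: if $\la\vdash n$ has $o(n/\log^3 n)$ rows and columns, then
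every such multiplicity, away from the trivial character, equals the square of an
explicit Littlewood--Richardson coefficient up to a factor $e^{o(n)}$. The main
tool is a new monotonicity theorem, in which the increment of the third partition
need not be a partition. We apply the results to rectangles, staircases and shapes
with a large Durfee square.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kronecker coefficient} $g(\la,\mu,\nu)$ is the multiplicity of $\chi^\nu$
in the product $\chi^\la\chi^\mu$ of irreducible characters of~$S_n$. Much of the
work on these numbers is driven by one question: how far do they resemble the
\emph{Littlewood--Richardson $($LR$)$ coefficients}, which count tableaux and can
therefore be estimated? For arbitrary $\la$ and $\mu$, a positive rule is known when
$\nu$ is a hook~\cite{Bla} and, since very recently, when $\nu$ has two
rows~\cite{LP}. None is known for three rows.

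Lower bounds are also scarce. Pak and Panova~\cite{PP2} showed that
$g(\la,\la,(n-r,r))$ is at least of order $2^{\sqrt{2r}}r^{-9/4}$ when $\la$ has a
large Durfee square, and precise asymptotics for rectangles were later found
in~\cite{MePP}. At the other extreme, when all three diagrams have short rows and
columns, the bounds in~\cite{PP3} were followed by the estimates of
Slonim~\cite{Slo} and of Pak and Slonim~\cite{PS}. There, the character sum for
$g(\la,\mu,\nu)$ is dominated by permutations with small support. This can fail
when $\nu$ has few rows, which is the case we study.

Fix $k\ge 2$. Throughout, $\nu$ has at most $k$ rows, and constants may depend
on~$k$. For a $k$-tuple of partitions $\xi=(\xi^1,\ldots,\xi^k)$, let
$c^\la_\xi=\langle s_\la,\,s_{\xi^1}\cdots s_{\xi^k}\rangle$ be the LR coefficient.
Define
$$
h(\la,\mu,\nu)\,=\,\sum_{\xi}\,c^\la_\xi\,c^\mu_\xi
\qquad\text{and}\qquad
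c(\la,\nu)\,=\,\max_\xi\,c^\la_\xi\,,
$$
where $\xi$ ranges over tuples with $\xi^i\vdash\nu_i$. It is classical that
$g(\la,\mu,\nu)\le h(\la,\mu,\nu)$. Our first theorem reverses this inequality, at
the cost of a polynomial factor and some extra boxes. Write
$L(\la)=\max\{\la_1,\ell(\la)\}$.

\begin{thm}\label{t:lr}
For every $k\ge2$ there is a constant $C$ with the following property. Let
$\la,\mu,\nu\vdash n$, where $n\ge 2$, $\ell(\nu)\le k$ and $L(\la),L(\mu)\le L$. Let
$\al\vdash kt$ be any partition with $t\ge C\bigl(L(\al)+\sqrt{nL\log n}\,\bigr)$.
Then
$$
g\bigl(\la+\al,\,\mu+\al,\,\nu+(t^k)\bigr)\ \ge\ \frac{h(\la,\mu,\nu)}{(n+1)^{k^2}}\,.
$$
\end{thm}

If $L=o(n/\log n)$, then $o(n)$ extra boxes suffice. The differences between the
rows of $\nu$ do not change, so rectangular $\nu$ is included.

For tensor squares we remove the extra boxes altogether, and get matching upper
and lower bounds. This is the main result of the paper.

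\begin{thm}\label{t:square}
For every $k\ge2$ there is a constant $C$ with the following property. Let
$\la,\nu\vdash n$, where $n\ge2$ and $\ell(\nu)\le k$. Put $L=L(\la)$ and
$r=n-\nu_1$. If $r\ge CL\log n$, then $g(\la,\la,\nu)>0$ and
$$
\bigl|\,\log g(\la,\la,\nu)\,-\,2\log c(\la,\nu)\,\bigr|\ \le\ C\sqrt{rL}\,(\log n)^{3/2}.
$$
\end{thm}

Thus $g(\la,\la,\nu)=c(\la,\nu)^2\,e^{o(n)}$ as soon as $L=o(n/\log^3n)$. When
$L=O(\sqrt n)$, the error in the exponent is $n^{3/4+o(1)}$. No limit shape and no
gaps between parts are assumed. This falls short of a combinatorial interpretation,
which remains open for $k\ge3$. What the theorem gives is a count of tableaux that
determines the exponential growth of the coefficient.

Both theorems rest on an extension of the \emph{monotonicity property}
\cite{CHM,Man}. That property says that
$g(\la+\al,\mu+\be,\ka+\ga)\ge g(\la,\mu,\ka)$ whenever $g(\al,\be,\ga)>0$. Since
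$\ga$ is a partition, it can only widen the gaps between the rows of~$\ka$. Pak and
Panova pointed to the need for a stronger inequality in the final remarks
of~\cite{PP2}. The following one can close the gaps.

\begin{thm}\label{t:mono}
For every $k\ge2$ there is $\ve>0$ with the following property. Let $\al\vdash a$
with $L(\al)\le\ve a$. Let $\la,\mu,\ka\vdash n$ and $\nu\vdash n+a$, where
$\ell(\ka),\ell(\nu)\le k$. Suppose that for some $2\le j\le k$ we have
$$
\Bigl|\nu_i-\ka_i-\frac aj\Bigr|\le\ve a\quad\text{for } i\le j,
\qquad
0\le\nu_i-\ka_i\le\ve a\quad\text{for } i>j.
$$
Then
$$
g(\la+\al,\,\mu+\al,\,\nu)\ \ge\ \frac{g(\la,\mu,\ka)}{(n+1)^{k^2/2}}\,.
$$
\end{thm}

The essential point is that the permitted deviation $\ve a$ is linear in the number
of added boxes, even when $\al$ is a tall and thin shape.

Theorem~\ref{t:square} leads to explicit estimates. Here is one in terms of the size
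$d(\la)$ of the Durfee square. The two-row bound in~\cite{PP2} is at most exponential
in $d(\la)$; with three or more rows the bound becomes exponential in $d(\la)^2$.

\begin{cor}\label{c:durfee}
Fix $3\le j\le k$. Let $\la,\nu\vdash n$ with $\ell(\nu)\le k$ and
$L(\la)=o(n/\log^3n)$. Then
$$
\log\bigl(1+g(\la,\la,\nu)\bigr)\ \ge\
\min\Bigl\{(j-1)\,\nu_j\,,\ \frac{d(\la)^2}{4}\Bigr\}\,\log(j-1)\,-\,o(n).
$$
\end{cor}

Neither $1/4$ nor $\log(j-1)$ can be increased, see Theorem~\ref{t:rect}.

Section~\ref{s:basic} collects standard facts. Theorem~\ref{t:mono} is proved in
Section~\ref{s:mono}. In Section~\ref{s:qbin} we combine it with an estimate for
products of $q$-binomial coefficients to obtain Theorem~\ref{t:lr}.
Theorem~\ref{t:square} is proved in Section~\ref{s:square}, and its applications are
in Section~\ref{s:eff}. Section~\ref{s:fin} contains remarks on earlier work and
open problems.

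\section{Definitions and basic results}\label{s:basic}

\subsection{Partitions and Young diagrams}
We follow the notation of~\cite{Mac}. Partitions are added as vectors, and
$\trianglerighteq$ is the dominance order. The number of partitions of $n$ satisfies
$\rP(n)\le e^{3\sqrt n}$. Note that $L(\la)\ge\sqrt n$ for $\la\vdash n$. We write
$f^{\la/\mu}$ for the number of standard tableaux and $K_{\ka\ga}$ for the Kostka
number.

Let $G=GL_k(\cc)$, let $V_\ka$ be its irreducible module with highest weight $\ka$,
and let $X=V_{(1)}$. A semistandard tableau with entries at most $k$ is determined
by the numbers of entries $b$ in row $a$ for $a<b$, together with either its shape
or its weight. Hence, for $\ka,\nu\vdash n$ with at most $k$ rows,
\begin{equation}\label{eq:count}
\dim V_\ka\le(n+1)^{k^2/2}
\qquad\text{and}\qquad
\sum_{\ka}K_{\ka\nu}\le(n+1)^{k^2/2}.
\end{equation}

\subsection{Kronecker and LR coefficients}
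The definitions of $h(\la,\mu,\ga)$ and $c(\la,\ga)$ make sense for every
$\ga\in\nn^k$ with sum~$n$. Restriction to the Young subgroup $S_\ga$ and Young's
rule give
\begin{equation}\label{eq:h}
h(\la,\mu,\ga)\,=\,\langle\chi^\la,\chi^\mu\rangle_{S_\ga}
\,=\,\sum_{\ka\vdash n}K_{\ka\ga}\,g(\la,\mu,\ka).
\end{equation}
In other words, $h(\la,\mu,\ga)$ is the coefficient of $x^\ga$ in
\begin{equation}\label{eq:power}
s_\la*s_\mu\,=\,\sum_{\ka}g(\la,\mu,\ka)\,s_\ka
\,=\,\sum_{\rho\vdash n}z_\rho^{-1}\chi^\la[\rho]\,\chi^\mu[\rho]\;p_\rho\,.
\end{equation}
We shall use the immediate inequalities
\begin{equation}\label{eq:easy}
g(\la,\mu,\nu)\le h(\la,\mu,\nu),
\qquad
c(\la,\nu)^2\le h(\la,\la,\nu)\le\rP(n)^k\,c(\la,\nu)^2.
\end{equation}

\subsection{Semi-invariants}
Let $N$ be at least the length of every partition under consideration, and let
$\mathcal A$ be the space of $N\times N$ matrices whose entries are row vectors in
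$\cc^k$. The group $G$ acts on polynomial functions on $\mathcal A$ by
$(gf)(A)=f(Ag)$, where $g$ multiplies each entry of~$A$. Linear forms on $\cc^k$ make
up the module $X$, and the first coordinate $y$ is its highest weight vector.

Let $M_{\la\mu}$ be the space of polynomials $f$ on $\mathcal A$ such that
$$
f(UAV)\,=\,f(A)\,\prod_i U_{ii}^{\la_i}\,V_{ii}^{\mu_i}
$$
for all lower triangular $U$ and upper triangular $V$ in $GL_N(\cc)$. These are the
highest weight vectors of $GL_N\times GL_N$ in
$\operatorname{Sym}(\cc^N\otimes\cc^N\otimes X)$. By Schur--Weyl duality,
\begin{equation}\label{eq:M}
g(\la,\mu,\nu)=\dim\Hom_G(V_\nu,M_{\la\mu})\qquad\text{for }\ell(\nu)\le k.
\end{equation}
Clearly, $M_{\la\mu}\,M_{\al\be}\subseteq M_{\la+\al,\,\mu+\be}$.

\section{Proof of Theorem~\ref{t:mono}}\label{s:mono}

The usual monotonicity property is proved by multiplying highest weight vectors.
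We multiply whole $G$-submodules of $M_{\la\mu}$ and $M_{\al\al}$ instead, and then
take a lower component of the product. To see that this component survives, we need
many functions in $M_{\al\al}$ whose values we can control. We construct them on
diagonal matrices.

\subsection{Determinantal forms}
The first lemma is a variant of the classical linearization of forms by generalized
Clifford algebras, see~\cite{Chi,BH}.

\begin{lemma}\label{l:det}
For every $s\ge2$ there are a multiple $w$ of $s$ and integers $0\le d_i\le i/s$, for
$0\le i\le w$, with $d_w=w/s$, such that the following holds. For every form $P$ of
degree $s$ on $\cc^k$, there is a $w\times w$ matrix $B$ of linear forms whose $i$-th
leading principal minor is $P^{d_i}\,y^{i-sd_i}$, for all~$i$.
\end{lemma}

\begin{proof}
Let $b$ be the dimension of the space of forms of degree~$s$. Powers of linear forms
span this space, so $y^s-P=l_1^s+\ldots+l_b^s$ for some linear forms $l_u$. Let
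$\zeta$ be a primitive $s$-th root of unity, and take $s\times s$ matrices $S,T$ with
$S^s=T^s=I$ and $TS=\zeta ST$. Put
$$
\Gamma_u=T^{\otimes(u-1)}\otimes S\otimes I^{\otimes(b-u)},
\qquad
\Gamma=l_1\Gamma_1+\ldots+l_b\Gamma_b\,.
$$
These matrices have size $t=s^b$, and $\Gamma_v\Gamma_u=\zeta\,\Gamma_u\Gamma_v$ for
$u<v$. Since $\binom si_\zeta=0$ for $0<i<s$, the $q$-binomial theorem gives
$\Gamma^s=(y^s-P)I$.

Let $w=st$. Let $B$ be the $s\times s$ block matrix with $yI$ on the diagonal, with
$-\Gamma$ just above the diagonal and in the lower left corner, and with zeros
elsewhere. Its leading submatrix of size $(s-1)t$ is upper triangular with diagonal
entries~$y$. The Schur complement of this submatrix is
$yI-y^{1-s}\Gamma^s=y^{1-s}PI$. So the minors are as claimed, with
$d_i=\max\{0,\,i-(s-1)t\}$.
\end{proof}

\subsection{Restriction to diagonal matrices}
Fix $p,s\ge2$. For $z=(z_1,\ldots,z_p)\in(\cc^k)^p$, let $A(z)\in\mathcal A$ be the
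diagonal matrix with the periodic sequence $z_1,\ldots,z_p,z_1,\ldots$ on the
diagonal. The map $(\res f)(z)=f(A(z))$ is a $G$-equivariant ring homomorphism.

Let $\cF$ be the $G$-module of polynomials $F(z_1,\ldots,z_p)$ that are symmetric in
the $p$ vector arguments, homogeneous of degree $s$ in each of them, and vanish
whenever two arguments coincide.

\begin{lemma}\label{l:res}
There is a constant $C_0=C_0(k,p,s)$ with the following property. For every
partition $\al$, there are an integer $R\ge0$ and a monomial $\Omega$ in
$y(z_1),\ldots,y(z_p)$, of degree $m=|\al|-Rps\le C_0L(\al)$, such that
$$
\Omega\,F_1\cdots F_R\,\in\,\res M_{\al\al}\qquad\text{for all }F_1,\ldots,F_R\in\cF.
$$
\end{lemma}

\begin{proof}
Let $w$ be as in Lemma~\ref{l:det}. First consider a partition $\be$ with
$\be_1\le w$. Given a $w\times w$ matrix $B$ of linear forms, put
$$
f_B(A)\,=\,\det\bigl[\,B_{uu'}(A_{ii'})\,\bigr]_{(i,u),\,(i',u')\,\in\,\be}\,.
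$$
The rows and columns here are indexed by the boxes of~$\be$. If $U$ is lower
triangular, then replacing $A$ by $UA$ multiplies row $(i,u)$ by $U_{ii}$ and adds to
it a combination of the rows $(i',u)$ with $i'<i$. All these boxes lie in~$\be$.
Together with the same argument for columns, this shows that $f_B\in M_{\be\be}$.

When $A$ is diagonal, $f_B(A)$ is the product over $i$ of the $\be_i$-th leading
principal minors of $B(A_{ii})$. For $B$ from Lemma~\ref{l:det}, we get
$$
\res f_B\,=\,\Omega_0\;P(z_1)^{b_1}\cdots P(z_p)^{b_p},
$$
where the exponents $b_i$ and the monomial $\Omega_0$ in the $y(z_i)$ do not depend
on~$P$. The partition $\be$ has $\be'_w$ rows of length $w$, so
$$
b_i\ \ge\ r:=\frac ws\,\lfloor\be'_w/p\rfloor\qquad\text{for all }i.
$$

Put $b=b_1+\ldots+b_p$. The tensors $P^{\otimes b}$ span all symmetric polynomials
in $b$ vector arguments of degree $s$ in each. Therefore $\res M_{\be\be}$ contains
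$\Omega_0$ times the value of any such polynomial on the list in which $z_i$ is
repeated $b_i$ times. Apply this to the symmetrization of
$$
F_1\otimes\cdots\otimes F_r\otimes(y^s)^{\otimes(b-rp)}.
$$
A term of the symmetrization vanishes unless each of $F_1,\ldots,F_r$ receives every
$z_i$ exactly once. Terms of this kind exist because $b_i\ge r$, and they are all
equal to $F_1\cdots F_r\prod_i y(z_i)^{s(b_i-r)}$. Hence $\res M_{\be\be}$ contains
all products $\Omega_\be F_1\cdots F_r$, for a fixed monomial $\Omega_\be$ of degree
$$
|\be|-rps\ \le\ wp+w\cdot\#\{i:\,0<\be_i<w\}.
$$

Now cut $\al$ into strips of $w$ consecutive columns, the last one possibly
narrower. This writes $\al$ as a sum of at most $\al_1$ partitions $\be$ as above,
and for each $i$ at most one of them has $0<\be_i<w$. Multiplying the functions
obtained for the strips proves the lemma, with $m\le wp\,\al_1+w\,\ell(\al)$.
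\end{proof}

\subsection{Vector-valued covariants}
Next we find enough functions in $\cF$ to produce a basis of~$X^*$.

\begin{lemma}\label{l:frame}
Let $2\le j\le k$. There are integers $p,s\ge2$ and $e\ge1$ with $ps=ej+1$, a point
$z^\circ\in(\cc^k)^p$ with all $y(z_i^\circ)\ne0$, and $G$-maps
$$
\psi_1,\ldots,\psi_k:\ X\otimes W\to\cF,\qquad\text{where }W=V_{(e^j)},
$$
with the following property. For a highest weight vector $v\in W$, the functionals
$x\mapsto\psi_i(x\otimes v)(z^\circ)$ form a basis of~$X^*$.
\end{lemma}

\begin{proof}
Choose $p\ge k+3$ with $p\equiv1\pmod j$. Let the \emph{bracket} $[i_1,\ldots,i_j]$
be the determinant formed by the first $j$ coordinates of $z_{i_1},\ldots,z_{i_j}$.
It is a highest weight vector of weight $(1^j)$. Let $\Delta$ be the product of all
$\binom pj$ brackets, and let
$$
\Delta_0=[2,\ldots,j+1]\,[j+2,\ldots,2j+1]\,\cdots\,[p-j+1,\ldots,p].
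$$
Consider the cross-ratios
$$
\frac{[a,b,I]\,[c,d,I]}{[a,c,I]\,[b,d,I]}\,,
$$
where $|I|=j-2$ and $a,b,c,d\notin I$ are distinct. Brackets are irreducible
polynomials, so this function involves exactly the $j+2$ arguments shown. Since
$j+2<p$, every nonidentity permutation of the arguments changes some cross-ratio.

Choose $z^\circ$ generic. Then $\Delta(z^\circ)\ne0$, all $y(z_i^\circ)\ne0$, the
vectors $z^\circ_1,\ldots,z^\circ_k$ are independent, and the cross-ratios separate
the $p!$ rearrangements of~$z^\circ$. By interpolation, for each $i\le k$ there is a
polynomial $u_i$ in the cross-ratios that equals $1$ at one rearrangement beginning
with $z_i^\circ$, and $0$ at all other rearrangements. Take $M\ge1$ such that all
$\Delta^{M-1}u_i$ are polynomials. Put $H_i=\Delta_0\,\Delta^Mu_i$ and
$$
s=1+M\binom{p-1}{j-1},\qquad e=\frac{p-1}{j}+M\binom pj.
$$
Then $ps=ej+1$. The polynomial $H_i$ has degree $s-1$ in $z_1$ and degree $s$ in
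each other argument. It is divisible by $\Delta$, so it vanishes when two arguments
coincide. It is a highest weight vector of weight $(e^j)$, so $v\mapsto H_i$ extends
to a $G$-map $\iota_i$ defined on~$W$.

For $x\in X$ and $v'\in W$, let $\psi_i(x\otimes v')$ be the sum of
$x(z_1)\,\iota_i(v')(z)$ over all $p!$ rearrangements of the arguments. This defines
a $G$-map into~$\cF$. Only one term of $\psi_i(x\otimes v)(z^\circ)$ survives, and it
is a nonzero constant times $x(z_i^\circ)$.
\end{proof}

\subsection{Proof of the theorem}
We may fix $j$ and assume $a>0$. Take $p,s,e,z^\circ$ and $\psi_i$ from
Lemma~\ref{l:frame}, and then $R,m,\Omega$ from Lemma~\ref{l:res}. Thus
$$
a=Rej+R+m\qquad\text{and}\qquad m\le C_0\ve a.
$$
Let $\eta$ be obtained from $\nu$ by subtracting $Re$ from each of the first $j$
parts. If $\ve$ is small enough, then $R\ge a/(2ps)$, and for $i\le j$ we have
$$
\eta_i-\ka_i\ \ge\ \frac aj-\ve a-Re\ \ge\ \frac Rk-\ve a\ \ge\ \max\{m,\ve a\}.
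$$
In particular, $\eta_j\ge\ka_{j+1}+\ve a\ge\eta_{j+1}$. So $\eta$ is a partition,
obtained from $\ka+(m)$ by adding $R$ boxes. Put
$E=V_{(m)}\otimes X^{\otimes R}\otimes W^{\otimes R}$, and fix embeddings
\begin{equation}\label{eq:emb}
V_\nu\ \subseteq\ V_\eta\otimes W^{\otimes R}
\ \subseteq\ V_{\ka+(m)}\otimes X^{\otimes R}\otimes W^{\otimes R}
\ \subseteq\ V_\ka\otimes E.
\end{equation}
The middle one exists by the Pieri rule. The other two are given by products of
highest weight vectors.

Identify $V_{(m)}$ with the $G$-module generated by~$\Omega$. Both $\cF$ and
$\res M_{\al\al}$ are $G$-stable, so Lemma~\ref{l:res} remains true when $\Omega$ is
replaced by any $\omega\in V_{(m)}$. By complete reducibility, for each
$\mathbf i=(i_1,\ldots,i_R)\in\{1,\ldots,k\}^R$ there is a $G$-map
$\Psi_{\mathbf i}:E\to M_{\al\al}$ such that
\begin{equation}\label{eq:Psi}
\res\Psi_{\mathbf i}(\omega\otimes x_1\otimes\cdots\otimes x_R\otimes v_1\otimes\cdots\otimes v_R)
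\,=\,\omega\prod_{t=1}^R\psi_{i_t}(x_t\otimes v_t).
\end{equation}
Evaluation at $A\in\mathcal A$ turns $\Psi_{\mathbf i}$ into a functional
$\Psi_{\mathbf i}^A\in E^*$. Define linear maps
$$
T^A_{\mathbf i}:V_\ka^*\to V_\nu^*,\qquad
T^A_{\mathbf i}(\varphi)=(\varphi\otimes\Psi^A_{\mathbf i})\big|_{V_\nu}\,.
$$

We claim that for $A=A(z^\circ)$, these maps have no common kernel. Let
$0\ne\varphi\in V_\ka^*$. Evaluation at $z^\circ$ is a nonzero functional on
$V_{(m)}$. Its product with $\varphi$ restricts to a nonzero functional $\varphi'$ on
$V_{\ka+(m)}$, as one sees on a generic translate of the highest weight vector. The
map
$$
\varphi'\otimes\mathrm{id}:\ V_\eta\to X^{\otimes R}
$$
is also nonzero. Indeed, the smallest subspace $Y\subseteq V_{\ka+(m)}$ with
$V_\eta\subseteq Y\otimes X^{\otimes R}$ is $G$-stable, so it is the whole
of~$V_{\ka+(m)}$.

Let $v_\eta\in V_\eta$ be a highest weight vector. For generic $g\in G$, the tensor
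$(\varphi'\otimes\mathrm{id})(gv_\eta)$ is nonzero, and the functionals
$x\mapsto\psi_i(x\otimes gv)(z^\circ)$ form a basis of~$X^*$. Some tensor product of
$R$ of these functionals is therefore nonzero on that tensor. By~\eqref{eq:Psi}, this
says that some $T^A_{\mathbf i}(\varphi)$ is nonzero on
$g(v_\eta\otimes v^{\otimes R})\in V_\nu$. The claim follows.

Choose a set $I$ of at most $\dim V_\ka$ indices $\mathbf i$ for which the maps
$T^{A(z^\circ)}_{\mathbf i}$ still have no common kernel. This is an open condition
on~$A$, so it holds for generic $A\in\mathcal A$. Using~\eqref{eq:emb} and
multiplication of polynomials, define a linear map
$$
\Hom_G(V_\ka,M_{\la\mu})\ \to\ \bigoplus_{\mathbf i\in I}\Hom_G(V_\nu,M_{\la+\al,\,\mu+\al}),
\qquad
\Phi\mapsto\bigl((\Phi\cdot\Psi_{\mathbf i})|_{V_\nu}\bigr)_{\mathbf i\in I}\,.
$$
If $\Phi\ne0$, then its evaluation $\Phi^A\in V_\ka^*$ is nonzero for generic~$A$.
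The image of $\Phi$ evaluates at $A$ to
$\bigl(T^A_{\mathbf i}(\Phi^A)\bigr)_{\mathbf i\in I}$, which is nonzero. So the map
is injective, and the theorem follows from~\eqref{eq:M} and~\eqref{eq:count}. \qed

\section{Bounds via $q$-binomial coefficients}\label{s:qbin}

By~\eqref{eq:h}, some $\ka\trianglerighteq\nu$ has $g(\la,\mu,\ka)$ within a
polynomial factor of $h(\la,\mu,\nu)$. In this section we show that such a $\ka$ must
be close to~$\nu$. The reason is that $h(\la,\mu,\cdot)$ decays quickly as one moves
up the dominance order.

\subsection{Two variables}
For $\la,\mu\vdash m$, put $H_{\la\mu}(q)=(s_\la*s_\mu)(1,q)$. This polynomial is
symmetric about $m/2$ and unimodal, because it is a nonnegative combination of the
$s_{(m-i,i)}(1,q)$. When $\la=\mu$ is a $u\times p$ rectangle, it equals
$\binom{u+p}{u}_q$. See~\cite{PP1} for both facts.

For general shapes we use the following expansion of Lauda and Panova, which builds
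on work of Kirillov and on~\cite{KSS}. For a partition $\theta$, let $m_j(\theta)$ be
the number of parts equal to $j$, and let $Q_j(\theta)=\sum_t\min\{j,\theta_t\}$.

\begin{thm}[{\cite[Theorem~5.3 and Lemma~5.2]{LP}}]\label{t:LP}
Let $\la,\mu\vdash m>0$, and put $a=\ell(\la)$, $b=\ell(\mu)$. Consider the tuples of
partitions $\theta=(\theta^{-b},\ldots,\theta^a)$ such that
$|\theta^i|=\sum_{t>i}\la_t$ and $|\theta^{-i}|=\sum_{t>i}\mu_t$ for $i\ge0$, and
$$
p_{ij}:=Q_j(\theta^{i-1})-2Q_j(\theta^i)+Q_j(\theta^{i+1})+3j\,\mathbf 1_{i=0}\ \ge\ 0
$$
for all $-b<i<a$ and $j\ge1$. Then
$$
H_{\la\mu}(q)\,=\,\sum_\theta\,q^{e(\theta)}\prod_{i,j}\binom{m_j(\theta^i)+p_{ij}}{m_j(\theta^i)}_q\,,
$$
where $e(\theta)\in\nn$ and every summand is symmetric about~$m/2$.
\end{thm}

Call a polynomial \emph{$(m,J)$-smooth} if it is a nonnegative linear combination of
products
\begin{equation}\label{eq:prod}
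q^e\,(1+q^{j_1})\cdots(1+q^{j_t}),
\quad\text{where } e\in\nn,\ \ 1\le j_i\le J,\ \ 2e+j_1+\ldots+j_t=m.
\end{equation}

\begin{lemma}\label{l:smooth}
If $\la,\mu\vdash m$ and $L(\la),L(\mu)\le L$, then $H_{\la\mu}$ is $(m,6L)$-smooth.
\end{lemma}

\begin{proof}
Let $\pi$ be a $u\times p$ rectangle. By~\eqref{eq:power},
$$
\binom{u+p}{u}_q\,=\,\sum_{\rho\vdash up}z_\rho^{-1}\,\chi^\pi[\rho]^2\,\prod_i(1+q^{\rho_i}).
$$
By the Murnaghan--Nakayama rule, only $\rho$ with $\rho_1<u+p$ contribute. It
therefore suffices to show that every nontrivial factor in Theorem~\ref{t:LP} has
$m_j(\theta^i)\le3L$ and $p_{ij}\le3L$.

For $i\ge1$, put $S_i(j)=Q_j(\theta^{i-1})-Q_j(\theta^i)$ and
$S_{-i}(j)=Q_j(\theta^{1-i})-Q_j(\theta^{-i})$. The conditions $p_{ij}\ge0$ say that
$$
S_1(j)\ge\ldots\ge S_a(j),\qquad S_{-1}(j)\ge\ldots\ge S_{-b}(j),\qquad S_1(j)+S_{-1}(j)\le3j.
$$
Since $\theta^a$ and $\theta^{-b}$ are empty, $S_a(j)$ and $S_{-b}(j)$ are
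nonnegative. So all $S_{\pm i}(j)$ and all $p_{ij}$ lie in $[0,3j]$. Summing the
$S_{\pm i}(1)$ shows that each $\theta^i$ has at most $3L$ parts.

It remains to check that all parts are at most~$L$. We show that
$\theta_1^{i-1}\le\la_i$ by downward induction on $i\ge1$; the other side is
symmetric. For $i=a$ this is clear. For $i<a$, take $j=\la_{i+1}$. By induction,
$\theta^i$ and $\theta^{i+1}$ have no part larger than $j$, so
$S_i(j)\ge S_{i+1}(j)=j$. The number of boxes of $\theta^{i-1}$ to the right of
column $j$ is then $\la_i-S_i(j)\le\la_i-j$, as required.
\end{proof}

\begin{lemma}\label{l:growth}
Let $\sum a_iq^i$ be $(m,J)$-smooth and unimodal. For integers $0\le u<v\le m/2$, we
have
$$
a_u\ \le\ 2(v+1)^2\,\exp\Bigl(-\frac{(v-u)^2}{2Jv}\Bigr)\,a_v\,.
$$
\end{lemma}

\begin{proof}
Let $\de$ denote the exponential factor. By unimodality,
$a_0+\ldots+a_v\le(v+1)a_v$. So it suffices to prove that a single product
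$f(q)=\sum b_iq^i$ of the form~\eqref{eq:prod} satisfies
\begin{equation}\label{eq:one}
b_u\ \le\ 2(v+1)\,\de\,(b_0+\ldots+b_v).
\end{equation}
We may assume that $b_u>0$, so that $e\le u$, and that $2(v+1)\de<1$.

For $0<q\le1$, let $Z$ be the random variable with $\Pr(Z=i)=b_iq^i/f(q)$. Its mean
is $m/2$ at $q=1$, and tends to $e$ as $q\to0$. Choose $q$ so that the mean is~$v$.
The variable $Z-e$ is a sum of independent terms with values in $[0,J]$, so the
Chernoff bound gives $\Pr(Z\le u)\le\de$. Markov's inequality gives
$\Pr(Z\le v)\ge1/(v+1)$. Hence
$$
b_u\le\de\,q^{-u}f(q)
\qquad\text{and}\qquad
b_u+\ldots+b_v\ \ge\ q^{-u}f(q)\,\Pr(u\le Z\le v)\ \ge\ \frac{q^{-u}f(q)}{2(v+1)}\,.
$$
This proves~\eqref{eq:one}.
\end{proof}

\subsection{From weights to highest weights}

\begin{lemma}\label{l:near}
There is a constant $C_1=C_1(k)$ with the following property. Let
$\la,\mu,\nu\vdash n$, where $n\ge2$, $\ell(\nu)\le k$ and $L(\la),L(\mu)\le L$. Put
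$r=n-\nu_1$. Then there is a partition $\ka\trianglerighteq\nu$ such that
$$
g(\la,\mu,\ka)\ \ge\ \frac{h(\la,\mu,\nu)}{(n+1)^{k^2/2}}
\qquad\text{and}\qquad
|\ka_i-\nu_i|\ \le\ C_1\sqrt{rL\log n}\quad\text{for all }i.
$$
\end{lemma}

\begin{proof}
Write $h(\ga)=h(\la,\mu,\ga)$. If $h(\nu)=0$, take $\ka=\nu$. Otherwise,
\eqref{eq:h} and~\eqref{eq:count} give $\ka\trianglerighteq\nu$ satisfying the first
inequality, and by~\eqref{eq:easy},
\begin{equation}\label{eq:ratio}
0<h(\nu)\le(n+1)^{k^2/2}\,h(\ka).
\end{equation}

We pass from $\ka$ to $\nu$ by transfers between two coordinates. Suppose the current
vector is $\ga\ne\nu$, and its partial sums are at least those of~$\nu$. Let $i'$ be
the first index with $\ga_{i'}<\nu_{i'}$, and choose $i<i'$ with $\ga_i>\nu_i$. Move
$$
d=\min\{\ga_i-\nu_i,\ \nu_{i'}-\ga_{i'}\}
$$
units from coordinate $i$ to coordinate~$i'$. The condition on partial sums is
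preserved, and one more coordinate agrees with~$\nu$. So there are at most $k$
transfers.

Consider one of them. Put $m=\ga_i+\ga_{i'}$, and let $a_u$ be the value of $h$ when
$(\ga_i,\ga_{i'})$ is replaced by $(m-u,u)$. Fixing the other $k-2$ components of
$\xi$ in the definition of $h$ shows that $\sum a_uq^u$ is a nonnegative combination
of polynomials $H_{\la^*\mu^*}$, where $\la^*\subseteq\la$ and $\mu^*\subseteq\mu$
have size~$m$. It is therefore unimodal, and it is $(m,6L)$-smooth by
Lemma~\ref{l:smooth}.

The transfer replaces $u=\ga_{i'}$ by $v=u+d$. We have $v\le\nu_{i'}\le r$, and also
$v\le\nu_i\le m-v$. So the transfer does not decrease $h$, and by
Lemma~\ref{l:growth} it multiplies $h$ by at least
$$
\frac{1}{2(n+1)^2}\,\exp\Bigl(\frac{d^2}{12Lr}\Bigr).
$$
Comparing with~\eqref{eq:ratio}, we see that every transfer has
$d=O(\sqrt{rL\log n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lr}]
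Take $\ka$ from Lemma~\ref{l:near}; it has at most $k$ rows. For $C$ large enough,
both $L(\al)$ and all $|\ka_i-\nu_i|$ are at most $\ve kt$. Now apply
Theorem~\ref{t:mono} with $j=k$ and $a=kt$, and with $\nu+(t^k)$ in place of~$\nu$.
\end{proof}

\section{Tensor squares}\label{s:square}

To prove Theorem~\ref{t:square}, we let $\al$ consist of a few columns of $\la$
itself. We first check that removing them costs little.

\begin{lemma}\label{l:lip}
Let $\la^0\subseteq\la\vdash n$. Let $\ga,\nu\in\nn^k$ have sums $|\la^0|$ and $n$,
respectively, and put $d=\sum_i|\nu_i-\ga_i|$. Then
$c(\la,\nu)\le n^{2d}\,c(\la^0,\ga)$.
\end{lemma}

\begin{proof}
We use two operations, each of which loses a factor of at most~$n$. Let $\xi$ be a
tuple attaining the current maximum.

First, let $\la^-$ be obtained from $\la$ by removing any prescribed corner. Then
$$
c^\la_\xi\ \le\ \langle s_1s_{\la^-},\,s_{\xi^1}\cdots s_{\xi^k}\rangle
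\ =\ \sum_{\xi^-}c^{\la^-}_{\xi^-}\,,
$$
where the sum is over the at most $n$ ways to remove a corner from one of
the~$\xi^i$. So we can remove the prescribed corner, lowering some coordinate of
$\nu$ by one.

Second, let $i\ne i'$ with $\nu_i>0$, and let $\theta$ be $\xi^i$ with a corner
removed. Then $s_1s_\theta-s_{\xi^i}$ is Schur positive, and $s_1s_{\xi^{i'}}$ is a
sum of at most $n$ Schur functions. So we can move one unit from coordinate $i$ to
coordinate $i'$ without changing~$\la$.

Apply the first operation $|\la/\la^0|\le d$ times to reach~$\la^0$. The resulting
vector is within $\ell^1$-distance $2d$ of $\ga$, so at most $d$ operations of the
second kind turn it into~$\ga$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:square}]
Put $D=\sqrt{rL\log n}$. For large $C$, the hypothesis gives
$\sqrt n\le L\le D\le r/\sqrt C$. We must bound the difference in the theorem by
$O(D\log n)$. The upper bound on $g(\la,\la,\nu)$ follows from~\eqref{eq:easy}.

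For the lower bound, take $\ve\le1$ from Theorem~\ref{t:mono} and $C_1$ from
Lemma~\ref{l:near}. Define constants
$$
K_{k+1}=1,\qquad K_j=\frac2\ve\,(C_1+2kK_{j+1})\quad\text{for }2\le j\le k.
$$
For large $C$ we have $\nu_2\ge r/k\ge K_2D$. Let $j\le k$ be the largest index with
$\nu_j\ge K_jD$. Then $j\ge2$, and $\nu_i\le K_{j+1}D$ for all $i>j$.

Every column of $\la$ has at most $D$ boxes, and $K_jD\le\nu_j\le n/2$. So we can
write $\la=\la^0+\al$, where $\al$ consists of the first several columns of $\la$ and
has size $a$ with
$$
K_jD/2\ \le\ a\ \le\ K_jD.
$$
Note that $\la^0\subseteq\la$, and that $\ve a\ge(C_1+2kK_{j+1})D\ge L(\al)$.

Define $\ga_i=\nu_i-\lceil a/j\rceil$ for $2\le i\le j$, put $\ga_i=0$ for $i>j$, and
choose $\ga_1$ so that the total is $n-a$. Then $\ga_1\ge\nu_1-a/j$, so $\ga$ is a
partition. Moreover,
$$
|\nu_i-\ga_i-a/j|\ \le\ k+kK_{j+1}D\ \le\ 2kK_{j+1}D\qquad\text{for }i\le j.
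$$
Apply Lemma~\ref{l:near} to $(\la^0,\la^0,\ga)$. It gives a partition
$\ka\trianglerighteq\ga$, which has at most $j$ rows and satisfies
$|\ka_i-\ga_i|\le C_1D$. Thus $\al$, $\ka$ and $\nu$ satisfy the hypotheses of
Theorem~\ref{t:mono}, and
$$
g(\la,\la,\nu)\ \ge\ \frac{g(\la^0,\la^0,\ka)}{(n+1)^{k^2/2}}
\ \ge\ \frac{h(\la^0,\la^0,\ga)}{(n+1)^{k^2}}
\ \ge\ \frac{c(\la^0,\ga)^2}{(n+1)^{k^2}}\ >\ 0.
$$
Since $\sum_i|\nu_i-\ga_i|=O(D)$, Lemma~\ref{l:lip} gives
$c(\la^0,\ga)\ge n^{-O(D)}\,c(\la,\nu)$. This completes the proof.
\end{proof}

\section{Explicit bounds for special shapes}\label{s:eff}

Write $\bar\nu=(\nu_2,\ldots,\nu_k)\vdash r$, and let $\binom r{\bar\nu}$ be the
multinomial coefficient. Let $\Pl_r(\ka)=(f^\ka)^2/r!$ be the Plancherel measure. We
use two standard facts, see~\cite{LS,VK,DZ}. For fixed $\theta>2$, we have
$\Pl_r\{L(\ka)\le\theta\sqrt r\}\to1$. For fixed $\theta<2$ and large $r$, we have
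$\Pl_r\{\ell(\ka)\le\theta\sqrt r\}\le e^{-c_\theta r}$, where $c_\theta>0$.

Separating the first component of the tuple in the definition of $h$ gives
\begin{equation}\label{eq:skew}
h(\la,\la,\nu)\,=\,\sum_{\pi\vdash\nu_1}\langle\chi^{\la/\pi},\chi^{\la/\pi}\rangle_{S_{\bar\nu}}\,.
\end{equation}
Keep only the identity permutation in each inner product. Since
$f^{\la/\pi}=\sum_\ka c^\la_{\pi\ka}f^\ka$, and every $\ka\subseteq\la$ of size $r$
occurs for some $\pi$, we get
\begin{equation}\label{eq:id}
h(\la,\la,\nu)\ \ge\ \frac{1}{\nu_2!\cdots\nu_k!}\sum_{\pi\vdash\nu_1}\bigl(f^{\la/\pi}\bigr)^2
\ \ge\ \binom r{\bar\nu}\,\Pl_r\{\ka\subseteq\la\}.
\end{equation}

\subsection{Large Durfee square}

\begin{proof}[Proof of Corollary~\ref{c:durfee}]
Let $u$ be the minimum in the statement, and fix $0<\de<1$. It suffices to treat the
case $u\ge\de n$, and then let $\de\to0$. In this case Theorem~\ref{t:square}
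and~\eqref{eq:easy} give $\log g(\la,\la,\nu)=\log h(\la,\la,\nu)-o(n)$.

Put $t=\lfloor(1-\de)u/(j-1)\rfloor$ and $v=(j-1)t$. The partition
$\ga=(n-v,t^{j-1})$ dominates~$\nu$. So $h(\la,\la,\nu)\ge h(\la,\la,\ga)$, by the
transfers in the proof of Lemma~\ref{l:near}. Since
$2\sqrt v\le\sqrt{1-\de}\;d(\la)$, a Plancherel random partition of $v$ fits in the
Durfee square of $\la$ with probability tending to~$1$. Now~\eqref{eq:id} gives
$\log h(\la,\la,\ga)\ge v\log(j-1)-O(\log n)$.
\end{proof}

\subsection{Rectangles}
The coefficients $g(m^\ell,m^\ell,\nu)$ are those that arise in Geometric Complexity
Theory, see~\cite{IP}. Their growth rate has a sharp threshold.

\begin{thm}\label{t:rect}
Fix $k\ge3$ and $\tau,\de>0$. Let $\ell\to\infty$ with $\ell\le m\le\ell^{2-\de}$. Let
$\nu\vdash\ell m$ have at most $k$ rows, and suppose that $r=\ell m-\nu_1$ satisfies
$r\sim\tau\ell^2$ and $\nu_2\le(1-\de)r$. Then
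$$
\aligned
g(m^\ell,m^\ell,\nu)\ &=\ \tbinom r{\bar\nu}\,e^{o(r)} &&\text{if }\ \tau<1/4,\\
g(m^\ell,m^\ell,\nu)\ &\le\ \tbinom r{\bar\nu}\,e^{-cr} &&\text{if }\ \tau>1/4,
\endaligned
$$
where the second bound holds for some $c>0$ and all large~$\ell$.
\end{thm}

\begin{proof}
Let $\la=(m^\ell)$. By Theorem~\ref{t:square} and~\eqref{eq:easy}, we may replace $g$
by~$h$. For a rectangle, $\chi^{\la/\pi}$ is the irreducible character indexed by the
complement of~$\pi$. So~\eqref{eq:skew} becomes
$$
h(\la,\la,\nu)\,=\,\binom r{\bar\nu}\sum_{\ka\subseteq\la,\ \ka\vdash r}\mathbb P_\ka(S_{\bar\nu}),
$$
where $\mathbb P_\ka(\sigma)=\chi^\ka(\sigma)^2/r!$ is a probability measure
on~$S_r$. The sum is at most $\rP(r)$. Together with~\eqref{eq:id}, this settles the
case $\tau<1/4$.

Let $\tau>1/4$. We show that $\mathbb P_\ka(S_{\bar\nu})$ is exponentially small,
uniformly in~$\ka$. Put $u=\lfloor\epsilon r\rfloor$ for a small constant
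$\epsilon>0$.

Suppose $\sigma$ moves more than $u$ points. Color the $r$ points independently,
using color $i\ge2$ with probability $\nu_i/r$. The coloring has content $\bar\nu$
with probability at least $(r+1)^{-k}$. It is constant on the cycles of $\sigma$ with
probability at most $(1-\de)^{u/2}$. So the proportion of the conjugates of $\sigma$
that lie in $S_{\bar\nu}$ is at most $(r+1)^k(1-\de)^{u/2}$. Since $\mathbb P_\ka$ is
constant on conjugacy classes, such $\sigma$ contribute an exponentially small
amount.

The other permutations have total measure at most $\binom ru\,\mathbb P_\ka(S_u)$.
By~\eqref{eq:h}, we have $(c^\ka_{\be\pi})^2\le\binom ru$ for $\be\vdash u$. The
Cauchy--Schwarz inequality then gives
$$
\mathbb P_\ka(S_u)\,=\,\frac{u!}{r!}\sum_{\be\vdash u}\Bigl(\sum_{\pi\vdash r-u}c^\ka_{\be\pi}f^\pi\Bigr)^2
\ \le\ \rP(r)^2\,\Pl_{r-u}\{\ell(\pi)\le\ell\}.
$$
Fix $\theta$ with $\tau^{-1/2}<\theta<2$. For small $\epsilon$ we have
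$\ell\le\theta\sqrt{r-u}$, and $\binom ru\,\rP(r)^2e^{-c_\theta(r-u)}$ is
exponentially small.
\end{proof}

\subsection{Staircases}
Let $\rho_m=(m,m-1,\ldots,1)\vdash n$. The lower bounds on $g(\rho_m,\rho_m,(n-r,r))$
in~\cite{PP2} have the form $e^{O(\sqrt r)}$, far below the dimension bound. We show
that the dimension bound is correct up to $e^{O(r)}$, for any fixed number of rows.

\begin{cor}
Let $\nu\vdash n$ have at most $k$ rows, and suppose that
$r=n-\nu_1\ge\sqrt n\,\log^3n$. Then, as $n\to\infty$,
$$
\log g(\rho_m,\rho_m,\nu)\,=\,r\log(n/r)+O(r).
$$
\end{cor}

\begin{proof}
The upper bound follows from $g(\rho_m,\rho_m,\nu)\le f^\nu\le\binom nr k^r$. The
error in Theorem~\ref{t:square} is $O(r)$, so it remains to bound $h$ from below.

Put $u=\lceil2r/m\rceil\le3r/m$. At least $r$ boxes of $\rho_m$ have hook length less
than $2u$, so there is a skew shape $\rho_m/\pi$ of size $r$ made of such boxes. For
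any skew shape of size $r$, the number of standard tableaux is at least $r!$ divided
by the product of the hook lengths of its boxes~\cite{MoPP}. Thus
$f^{\rho_m/\pi}\ge r!/(2u)^r$, and~\eqref{eq:id} gives
$$
h(\rho_m,\rho_m,\nu)\ \ge\ \frac{r!}{(2u)^{2r}}\ \ge\ \Bigl(\frac{n}{36\,e\,r}\Bigr)^r.\qedhere
$$
\end{proof}

\section{Final remarks}\label{s:fin}

\subsection{}
Some extra boxes are needed in Theorem~\ref{t:lr}. For a rectangle $\la$ we have
$g(\la,\la,(n-1,1))=0$, while $h(\la,\la,(n-1,1))=1$. Some restriction on $L$ is
needed in Theorem~\ref{t:square}, as the example $\la=(n)$ shows.

On the other hand, the error term in Theorem~\ref{t:square} is surely not optimal.
It is too large to detect the growth of order $e^{\sqrt n}$ for two-row $\nu$ and
square $\la$, so we do not recover the results of~\cite{PP2,MePP} in that case. Are
$g(\la,\la,\nu)$ and $h(\la,\la,\nu)$ within a polynomial factor of each other under
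the hypotheses of the theorem?

\subsection{}
The number of rows is fixed because the constant $\ve$ in Theorem~\ref{t:mono}
decays very quickly with~$k$. The main loss is the size of the matrix in
Lemma~\ref{l:det}. It would be interesting to prove Theorem~\ref{t:mono} with $1/\ve$
polynomial in~$k$.

\subsection{}
The functions $f_B$ in Lemma~\ref{l:res} are instances of the determinantal
semi-invariants of quivers, see~\cite{Sch,DW}. Proving that highest weight vectors
are nonzero by evaluating them at special points, where the surviving terms cannot
cancel, is a familiar method in Geometric Complexity Theory, see~\cite{BIP,IK}.
Positivity of $g(m^\ell,m^\ell,\nu)$ for $\nu$ with few rows and a long first row was
proved by Ikenmeyer and Panova~\cite{IP}, using the semigroup property.

\subsection{}
Theorem~\ref{t:LP} is needed only when $\la\ne\mu$. For $\la=\mu$, the coefficients of
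the power sums in~\eqref{eq:power} are nonnegative, and they vanish unless
$\rho_1<2L$. This gives the smoothness used in Lemma~\ref{l:near} directly, so
Theorem~\ref{t:square} does not depend on~\cite{LP}.

\subsection{}
The threshold $\ell^2/4$ in Theorem~\ref{t:rect} is known in physics as the Hagedorn
transition in the count of invariants of several $\ell\times\ell$ matrices,
see~\cite{AMM,OR}. Our theorem shows that it occurs for each individual coefficient.
The measure $\mathbb P_\ka$, and its splitting by the size of the support, were used
by Slonim~\cite{Slo} to bound LR coefficients.

\end{document}
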